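\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\id}{id}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ov}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\F}{\mathbf F}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
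\newcommand{\Z}{\mathbf Z}

\begin{document}

\title[Fraction groups and flow equivalence]{Flow equivalence and the classification of Thompson related groups arising from Jones technology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones' technology attaches to a group $\Ga$ and two of its endomorphisms a split extension of Thompson's group $V$. Brothier classified these extensions when one endomorphism is trivial. We remove this restriction: two triples give isomorphic groups exactly when they are related by finitely many moves of three kinds, modelled on flow equivalence of shifts of finite type.

For two automorphisms of a finitely generated group we express the answer in terms of their outer classes $a_0,a_1$ and the group $H$ they generate. If $a_0,a_1$ generate $H$ as a monoid, for instance if $\Ga$ is finite, then the classifying invariant is $1-a_0-a_1\in\Z H$ up to stable elementary equivalence. If $H$ is free or nilpotent of class at most two, then it is the unordered pair $\{a_0,a_1\}$ up to conjugacy. This last statement, which is the direct analogue of Brothier's theorem, fails for metabelian $H$.
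\end{abstract}

\maketitle

\section*{Introduction}

While searching for a construction of conformal field theories from subfactors, Jones found that every functor defined on the category of binary forests produces an action of Thompson's group $F$ \cite{Jon17,Jon18}. Monoidal functors with values in groups produce actions of the larger group $V$, and hence semidirect products. The same groups occur in work of Tanushevski and among the cloning systems of Witzel and Zaremsky \cite{Tan16,WZ18}. This article determines when two of them are isomorphic.

\subsection*{Construction of groups}
A \emph{triple} $(\Ga,\al_0,\al_1)$ consists of a group and two of its endomorphisms. Label the leaves of a finite binary tree by elements of $\Ga$, and allow a leaf labelled $g$ to be replaced by a caret labelled $\al_0(g),\al_1(g)$. Classes of labelled trees form a group $K$ on which $V$ acts. The \emph{fraction group} of the triple is
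$$G(\Ga,\al_0,\al_1):=K\rtimes V.$$
The triple is \emph{reduced} if $\ker\al_0\cap\ker\al_1=1$. Tanushevski observed that one can always pass to a reduced quotient of $\Ga$ without changing the fraction group, see \cite{Tan16,BroII}.

\subsection*{Previous classification results}
Let $\varepsilon$ denote the trivial endomorphism and let $\al,\ti\al$ be automorphisms. Brothier proved that $G(\Ga,\al,\varepsilon)\simeq G(\ti\Ga,\ti\al,\varepsilon)$ if and only if some isomorphism $\Ga\to\ti\Ga$ matches the outer classes of $\al$ and $\ti\al$ \cite[Theorem A]{BroI}.

For two automorphisms he obtained a partial classification \cite{BroII}. The fraction group remembers $\Ga$, and it remembers whether both automorphisms are inner. The triples $(\Ga,\id,\al)$ with $\Ga$ finite are also treated there. The obstacle he points out is that automorphisms of $V$ can move the dyadic rationals to other orbits of Cantor space.

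De Nicola Larsen later proved that, for arbitrary triples, every isomorphism respects supports up to a homeomorphism and a morphism into the centre \cite{DNL23}. He used this to classify a family of unrestricted wreath products, and he records that the case of two automorphisms is only partly understood.

\subsection*{Presentation of the main results}
A triple can be drawn as one vertex carrying $\Ga$ and two loops carrying $\al_0,\al_1$. More generally, a \emph{system} is a finite directed graph with a group at each vertex and a morphism along each edge. We use three moves on systems, stated precisely in Definition \ref{def:moves}.
\begin{itemize}
\item A \emph{contraction} deletes a vertex without loops and composes the morphisms passing through it.
\item A \emph{twist} composes the edge morphisms with inner automorphisms.
\item A \emph{completion} changes the vertex groups by compatible morphisms that preserve the direct limit along every infinite path.
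\end{itemize}

\begin{theol}\label{th:A}
Let $G$ and $\ti G$ be the fraction groups of two arbitrary triples $(\Ga,\al_0,\al_1)$ and $(\ti\Ga,\ti\al_0,\ti\al_1)$.
\begin{enumerate}
\item We have $G\simeq\ti G$ if and only if the triples are related by a finite sequence of contractions, twists, completions and their inverses.
\item If moreover both triples are reduced and $\Ga,\ti\Ga$ are finitely generated, then the sequence can be chosen with no completion, a single twist, and all vertex groups finitely generated.
\end{enumerate}
\end{theol}

Brothier's theorem follows, see Corollary \ref{cor:periodic}. We also obtain numerical invariants for non-invertible endomorphisms. They show for example that $G(\Z,m,n)$ determines the pair of integers $\{m,n\}$, see Corollary \ref{cor:det}.

For automorphisms we can be much more explicit. Let $H$ be a group. A square matrix over $\Z_+H$ is the same thing as a graph with edges labelled in $H$. We write $A\approx B$ if two such matrices are related by contractions and their inverses. For square matrices over $\Z H$ we write $M\sim M'$ if $P(M\oplus I)Q=M'\oplus I$, where the identity matrices have suitable sizes and $P,Q$ are products of elementary matrices. This is \emph{stable elementary equivalence}.

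Given $\ti\al_0,\ti\al_1\in\Aut(\ti\Ga)$ and an isomorphism $\beta:\Ga\to\ti\Ga$, let $b_i\in\Out(\Ga)$ be the class of $\beta^{-1}\ti\al_i\beta$. We call any pair $(b_0,b_1)$ obtained in this way a \emph{pullback}.

\begin{theol}\label{th:B}
Let $\Ga$ be finitely generated, $\al_0,\al_1\in\Aut(\Ga)$ and $\ti\al_0,\ti\al_1\in\Aut(\ti\Ga)$, with fraction groups $G$ and $\ti G$. Let $a_i\in\Out(\Ga)$ be the class of $\al_i$ and put $H:=\langle a_0,a_1\rangle$.
\begin{enumerate}
\item We have $G\simeq\ti G$ if and only if some pullback $(b_0,b_1)$ generates $H$ and satisfies $a_0+a_1\approx b_0+b_1$ over $\Z_+H$.
\item Assume that $a_0,a_1$ generate $H$ as a monoid. Then $G\simeq\ti G$ if and only if some pullback $(b_0,b_1)$ generates $H$ as a monoid and
$$1-a_0-a_1\sim 1-b_0-b_1\quad\text{over }\Z H.$$
\item Assume that $H$ is free, or nilpotent of class at most two. Then $G\simeq\ti G$ if and only if, after possibly exchanging $\ti\al_0$ and $\ti\al_1$, there are an isomorphism $\beta:\Ga\to\ti\Ga$ and $h_0,h_1\in\ti\Ga$ such that
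$$\ti\al_i=\ad(h_i)\circ\beta\al_i\beta^{-1}\quad\text{for } i=0,1.$$
\end{enumerate}
\end{theol}

Part (2) applies whenever $a_0$ and $a_1$ have finite order, and thus to all pairs of automorphisms of a finite group. Part (3) covers all commuting pairs. In view of \cite{BroI} one might expect its conclusion to hold for all pairs. It does not.

\begin{theol}\label{th:C}
Let $\ell\geq5$ be prime and let $\Ga$ be $\Z^\ell$ or $(\Z/3\Z)^\ell$. Let $\tau$ be the cyclic shift of the coordinates and let $s_j$ change the signs of the first $j$ coordinates. The groups
$$G(\Ga,\tau,s_j\tau),\qquad j=2,4,\dots,\ell-1,$$
are all isomorphic, although the unordered pairs $\{\tau,s_j\tau\}$ are pairwise non-conjugate in $\Out(\Ga)$.
\end{theol}

Theorem \ref{th:A} and Theorem \ref{th:B}(1) classify by moves, as Williams' theorem does for shifts of finite type \cite{Wil73}. We do not claim that they give an algorithm. We do not know whether $\approx$ can be replaced by stable elementary equivalence for all pairs of automorphisms. Finite generation cannot be dropped from Theorem \ref{th:B}, see Remark \ref{rem:infinite}.

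\subsection*{Further comments on the results and proofs}
The first step is to replace an isomorphism by one that respects supports. This is known from \cite{BroI,BroII,DNL23}, and we include a short proof of the form we need. The idea of completing $\Ga$ to $K$ also comes from \cite{DNL23}.

The second step deals with the homeomorphism $\varphi$ of Cantor space that appears. It is given by a synchronizing transducer \cite{BCMNO19}, and we show that the graph of this transducer, labelled by its output, can be moved to the graph with two loops. This is a labelled version of the fact that continuous orbit equivalence implies flow equivalence \cite{MM14,CEOR19}. It allows us to compare the two triples on a common graph, wherever $\varphi$ sends the dyadic rationals. Contractions combine the moves of Williams and of Parry and Sullivan \cite{Wil73,PS75}, and our determinants are modelled on the invariant of \cite{PS75}.

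The third step passes from $\sim$ to $\approx$. For general irreducible matrices, theorems of this type are due to Franks for trivial $H$ and to Boyle and Sullivan for finite $H$ \cite{Fra84,BS05}, see also \cite{BCE20}. The finite theory relies on matrices in which every element of $H$ occurs in every entry, and no such matrix exists when $H$ is infinite. We keep the row and column operations of those papers and give an argument by bordered matrices that does not require $H$ to be finite.

\section{Preliminaries}

We describe fraction groups as groups of sections over Cantor space, since this description extends to all systems. We then introduce the moves.

\subsection{Path spaces and Thompson's group $V$}
A \emph{graph} $E$ is a finite directed graph, with loops and multiple edges allowed. An edge $e$ goes from $o(e)$ to $t(e)$. Paths are written from left to right, and vertices are paths of length zero. Let $X_E$ be the compact space of right-infinite paths and $X_\ga$ the set of those beginning with $\ga$.

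If $t(\mu)=t(\nu)$ and $x\in X_{t(\mu)}$, then we have an \emph{arrow} $[\nu,\mu;x]$ from $\mu x$ to $\nu x$. Subject to $[\nu,\mu;\ga x]=[\nu\ga,\mu\ga;x]$, the arrows form the usual \'etale groupoid $\cG_E$, see \cite{Mat15}. A \emph{transformation} between clopen sets $U,U'$ is a compact open bisection from $U$ to $U'$. It is given by finitely many prefix replacements $\mu_jx\mapsto\nu_jx$, where the $X_{\mu_j}$ partition $U$ and the $X_{\nu_j}$ partition $U'$. The transformations of $X_E$ onto itself form a group $V_E$.

Let $R$ be the graph with one vertex and two loops $0,1$. Its finite paths are called \emph{words}. Then $X_R=\fC:=\{0,1\}^\N$ and $V_R=V$, and $\cG_R$ is the groupoid of germs of $V$. Let $V_U$ be the subgroup of elements supported in a clopen set $U$. We use three facts.
\begin{enumerate}
\item[(V1)] The group $V$ is simple and nonabelian \cite{CFP96}.
\item[(V2)] Any two nonempty clopen subsets of $\fC$ are related by a transformation, because each is a disjoint union of $n$ cylinders for all large $n$. Hence $V_U\simeq V$ for $U\neq\emptyset$, and every transformation between proper clopen subsets of $U$ extends to an element of $V_U$.
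\item[(V3)] Every automorphism of $V$ is conjugation by a homeomorphism of $\fC$. This follows from Rubin's theorem \cite{Rub96}, see \cite[Section 3]{BCMNO19}.
\end{enumerate}

\subsection{Systems and their groups}
A \emph{system} $S$ on $E$ consists of a group $\Ga_p$ for each vertex $p$ and a morphism $\al_e:\Ga_{o(e)}\to\Ga_{t(e)}$ for each edge $e$. Isomorphic systems are identified. For a path $\ga=e_1\cdots e_n$ put $\al_\ga:=\al_{e_n}\circ\cdots\circ\al_{e_1}$.

The \emph{stalk} $\Ga_x$ at $x\in X_E$ is the direct limit of the groups met along $x$. If $\ga$ is a prefix of $x$ and $g\in\Ga_{t(\ga)}$, then $[g,\ga]$ denotes the corresponding element of $\Ga_x$. Thus $[g,\ga]=[\al_e(g),\ga e]$.

Let $K_S$ be the group of maps $k:x\mapsto k(x)\in\Ga_x$ that are of the form $[g,\ga]$, for fixed $g$ and $\ga$, near each point. An element of $K_S$ that is trivial at $x$ is trivial near $x$. The arrow $[\nu,\mu;x]$ induces the isomorphism
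$$\Ga_{\mu x}\to\Ga_{\nu x},\qquad [g,\mu\ga]\mapsto[g,\nu\ga].$$
We can therefore transport sections along transformations, and we put $G_S:=K_S\rtimes V_E$. For $U$ clopen, $K_U$ is the subgroup of sections that are trivial outside $U$, and $G_U:=K_U\rtimes V_U$. We write $k|_U\in K_U$ for the restriction of $k$. A transformation from $U$ to $U'$ induces an isomorphism $G_U\to G_{U'}$.

A system on $R$ is a triple. A tree whose leaves $u_1,\dots,u_n$ are labelled $g_1,\dots,g_n$ defines the section equal to $[g_j,u_j]$ on $u_j\fC$. By compactness, every section is of this form, and two labelled trees define the same section exactly when they have a common expansion. Hence $G_S$ is the fraction group of \cite{BroI}.

\begin{definition}\label{def:moves}
The following operations on a system are called \emph{moves}.
\begin{enumerate}
\item \emph{Contraction.} Choose a vertex $p$ carrying no loop. Delete $p$ and its edges. For each pair of edges $e,e'$ with $t(e)=p=o(e')$, add an edge from $o(e)$ to $t(e')$ carrying $\al_{e'}\circ\al_e$.
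\item \emph{Twist.} Choose elements $h_e\in\Ga_{t(e)}$ and replace each $\al_e$ by $\ad(h_e)\circ\al_e$.
\item \emph{Completion.} Pass to a system $(\Ga'_p,\al'_e)$ on the same graph for which there are morphisms $f_p:\Ga_p\to\Ga'_p$ that satisfy $f_{t(e)}\al_e=\al'_ef_{o(e)}$ and induce isomorphisms on all stalks.
\end{enumerate}
\end{definition}

The passages from $\Ga$ to $\lim\Ga$ in \cite[Section 3.1]{BroI} and from a triple to its reduced quotient are examples of completions.

Given a twist, define $h_\ga\in\Ga_{t(\ga)}$ by $h_p=1$ for vertices and $h_{\ga e}=h_e\al_e(h_\ga)$. Writing $\al'$ for the twisted morphisms, we obtain by induction
\begin{equation}\label{eq:twist}
\al'_\ga=\ad(h_\ga)\circ\al_\ga,\qquad h_{\ga\delta}=h_\delta\,\al_\delta(h_\ga).
\end{equation}

\subsection{Labelled graphs}
Contraction makes sense whenever labels can be composed along paths. We use it for systems, for graphs labelled by words, and for graphs labelled by a group. In each setting $\approx$ is the equivalence relation generated by contractions and isomorphisms. A set of vertices spanning no cycle can be contracted one vertex at a time. In particular, contracting either side of a bipartite graph gives equivalent results.

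{\bf Splittings.}
Suppose that the edges leaving each vertex are partitioned into nonempty parts. The \emph{out-splitting} has these parts as vertices. For each edge $e$ and each part $P'$ at $t(e)$, it has an edge from the part containing $e$ to $P'$, labelled like $e$.

It is equivalent to the original graph. To see this, form a bipartite graph with a trivially labelled edge from each vertex to each of its parts, and with an edge labelled like $e$ from the part containing $e$ to $t(e)$. Its two contractions are the two graphs in question. In-splittings are defined and treated symmetrically.

Let $E$ be strongly connected with each edge labelled by a single letter. For $m,n\geq0$ define a graph $E_{m,n}$ as follows.
\begin{itemize}
\item The vertices are the $(u,p,u')$ where $u$ labels a path of length $m$ ending at $p$ and $u'$ labels a path of length $n$ starting at $p$.
\item The edges are the $(u,e,u')$ where $u$ labels a path of length $m$ ending at $o(e)$ and $u'$ labels a path of length $n$ starting at $t(e)$.
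\item If $e$ has label $i$, then $(u,e,u')$ has label $i$. It goes from $(u,o(e),u_1)$ to $(u_2,t(e),u')$, where $u_1$ consists of the first $n$ letters of $iu'$ and $u_2$ of the last $m$ letters of $ui$.
\end{itemize}
Grouping the edges that leave a vertex according to the word $iu'$ exhibits $E_{m,n+1}$ as an out-splitting of $E_{m,n}$. Likewise $E_{m+1,n}$ is an in-splitting of $E_{m,n}$. Hence
\begin{equation}\label{eq:block}
E_{m,n}\approx E.
\end{equation}

The \emph{de Bruijn graph} $B_N$ has the words of length $N$ as vertices and the words $w$ of length $N+1$ as edges. The edge $w$ goes from its prefix $w^-$ to its suffix $w^+$. Its finite paths are the words of length at least $N$, and its infinite paths are the points of $\fC$. Labelling each edge by its first letter gives $R_{0,N}$, and by its last letter gives $R_{N,0}$.

\begin{lemma}\label{lem:conjugacy}
Let $E$ be strongly connected and labelled by letters. If the labelling is a bijection from the bi-infinite paths of $E$ onto $\{0,1\}^\Z$, then $E\approx R$.
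\end{lemma}

\begin{proof}
The inverse bijection is continuous and commutes with the shift. So for large $m$ the vertex at a given time is determined by the $m$ letters on either side, and an edge is determined by its own letter and the $m$ letters on either side. Every finite path extends to a bi-infinite one. Therefore forgetting $p$ in $(u,p,u')$, and replacing $e$ by its letter in $(u,e,u')$, is an isomorphism $E_{m,m}\to R_{m,m}$. We conclude by \eqref{eq:block}.
\end{proof}

\subsection{Matrices over a group ring}
Let $H$ be a group. In a graph labelled by $H$, labels along a path are multiplied from right to left, like morphisms. For a pair $a_0,a_1\in H$ and a word $u=i_1\cdots i_n$ we accordingly put $a_u:=a_{i_n}\cdots a_{i_1}$.

We identify the graph with the matrix $A$ over $\Z_+H$ whose entry $A_{pq}$ is the sum of the labels of the edges from $q$ to $p$. Inequalities between matrices are meant coefficientwise. Contracting a set of vertices reads
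\begin{equation}\label{eq:schur}
\begin{pmatrix}A&X\\Y&T\end{pmatrix}\approx A+X(I+T+T^2+\cdots)Y\quad\text{for $T$ nilpotent}.
\end{equation}
In particular, for rectangular matrices $X,Y$ over $\Z_+H$,
\begin{equation}\label{eq:sse}
XY\approx YX.
\end{equation}
An \emph{elementary matrix} is one that differs from the identity in a single off-diagonal entry.

\begin{lemma}\label{lem:easy}
Conjugation by a permutation matrix preserves $\sim$-classes. If $A\approx B$, then $I-A\sim I-B$.
\end{lemma}

\begin{proof}
If $\Pi$ is a permutation matrix, then $\Pi\oplus\det\Pi$ is an integer matrix of determinant one, hence a product of elementary matrices. It conjugates $M\oplus1$ to $\Pi M\Pi^{-1}\oplus1$. For a contraction, clearing the last row and column turns $\left(\begin{smallmatrix}I-A&-x\\-y&1\end{smallmatrix}\right)$ into $(I-A-xy)\oplus1$.
\end{proof}

\section{General properties of isomorphisms}

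In this section $G=K\rtimes V$ and $\ti G=\ti K\rtimes V$ are the fraction groups of two arbitrary triples.

\subsection{Spatial isomorphisms}
Let $\varphi$ be a homeomorphism of $\fC$ normalising $V$. An isomorphism $\theta:G\to\ti G$ is \emph{spatial over $\varphi$} if
$$\theta(K_U)=\ti K_{\varphi U}\ \text{ for all clopen }U,\qquad \theta(v)\in\ti K\cdot\varphi v\varphi^{-1}\ \text{ for all }v\in V.$$
The next statement is a form of De Nicola Larsen's rigidity theorem \cite{DNL23}.

\begin{proposition}\label{prop:spatial}
If $G\simeq\ti G$, then there is a spatial isomorphism $G\to\ti G$.
\end{proposition}

\begin{proof}
Let $\theta$ be an isomorphism. The image of $\theta(K)$ in $\ti G/\ti K=V$ is normal. If it were all of $V$, then the images of $\theta(K_{0\fC})$ and $\theta(K_{1\fC})$ would be conjugate, commuting normal subgroups generating $V$, which contradicts (V1). So $\theta(K)\subset\ti K$, and equality holds by symmetry. By (V3) the induced automorphism of $V$ is conjugation by some homeomorphism $\varphi$.

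{\bf Claim 1:} For $U$ nonempty and clopen, restriction is an isomorphism of centres $Z(G)\to Z(G_U)$.

By (V1) and (V2), $Z(G_U)$ consists of the $k\in K_U$ that take central values and are invariant under all arrows with both ends in $U$. Choose a cylinder $u\fC\subset U$. Such a $k$ has a unique invariant extension to $\fC$, obtained by transporting $k|_{u\fC}$ along $ux\mapsto x$.

{\bf Claim 2:} For $U$ clopen, nonempty and proper, $\theta(G_U\cdot Z(G))=\ti G_{\varphi U}\cdot Z(\ti G)$.

Put $U':=\fC\setminus U$ and $Y:=\varphi U'$. The group $G_U\times G_{U'}$ is the preimage of $V_U\times V_{U'}$, so $\theta$ maps it onto $\ti G_{\varphi U}\times\ti G_Y$. Let $A$ and $B$ be the projections of $\theta(G_U)$ and $\theta(G_{U'})$ to $\ti G_Y$. They commute and generate $\ti G_Y$, so $A$ is normal in $\ti G_Y$. Moreover $A\subset\ti K_Y$, and $B$ maps onto $V_Y$.

Split $Y$ into two nonempty clopen sets $W,W'$ and choose $b\in B$ whose image in $V$ exchanges them. The element $b$ centralises $A\cap\ti K_W$ and conjugates it into $\ti K_{W'}$. So this intersection is trivial. Since $A$ and $\ti K_W$ are normal in $\ti K_Y$, they commute. The same holds for $W'$.

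Hence $A$ commutes with $\ti K_Y$ and with $B$, which gives $A\subset Z(\ti G_Y)$. By Claim 1,
$$\theta(G_U)\subset\ti G_{\varphi U}\times Z(\ti G_Y)=\ti G_{\varphi U}\cdot Z(\ti G).$$
The claim follows by applying the same argument to $\theta^{-1}$.

Now fix such a set $U$. By Claim 1 applied to the complements, $G_U\cap Z(G)$ and $\ti G_{\varphi U}\cap Z(\ti G)$ are trivial. Dividing by the centres, $\theta$ therefore induces an isomorphism $\theta_0:G_U\to\ti G_{\varphi U}$. Claim 2 gives $\theta_0(G_W)=\ti G_{\varphi W}$ for all clopen $W\subset U$. The centres lie in $K$ and $\ti K$, so $\theta_0$ induces conjugation by $\varphi$ on $V_U$, and $\theta_0(K_W)=\ti K_{\varphi W}$. Composing $\theta_0$ with the isomorphisms given by transformations $\fC\to U$ and $\varphi U\to\fC$ yields a spatial isomorphism.
\end{proof}

\subsection{The graph of a homeomorphism normalising $V$}\label{sec:transducer}
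Let $\varphi$ normalise $V$. For a word $u$, let $\ov u$ be the longest common prefix of the points of $\varphi(u\fC)$. Define an injective map $\varphi_u:\fC\to\fC$ by
$$\varphi(ux)=\ov u\,\varphi_u(x).$$
By uniform continuity, $|\ov u|\to\infty$ as $|u|\to\infty$.

Conjugation by $\varphi$ permutes the germs of prefix replacements. Apply this to the maps $x\mapsto ix$. By compactness there is $N\geq1$ such that, for each letter $i$ and each word $u$ with $|u|\geq N$, we can write $\varphi(ux)=\mu\psi(x)$ and $\varphi(iux)=\nu\psi(x)$ for some words $\mu,\nu$ and some map $\psi:\fC\to\fC$. Removing common prefixes gives
\begin{equation}\label{eq:sync}
\varphi_{iu}=\varphi_u\quad\text{for }|u|\geq N.
\end{equation}
We call such an $N$ \emph{admissible}. Every larger integer is then admissible.

Label the edge $w$ of $B_N$ by the possibly empty word $\lambda(w)$ defined by $\ov w=\ov{w^-}\,\lambda(w)$. If $w=w^-j$, then $\varphi_{w^-}(jx)=\lambda(w)\varphi_{w^+}(x)$ by \eqref{eq:sync}. Let $r$ be a word, seen as a path from $u$ to $u'$, and let $\lambda(r)$ be its label. By induction,
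\begin{equation}\label{eq:path}
\varphi(rx)=\ov u\,\lambda(r)\,\varphi_{u'}(x)\quad\text{and so}\quad\ov r=\ov u\,\lambda(r).
\end{equation}
It follows that the infinite path $ux$ has label $\varphi_u(x)$, and that no cycle has empty label. It also follows that $\varphi$ conjugates the replacement $rx\mapsto u'x$ to a restriction of the replacement $\ov ry\mapsto\ov{u'}y$.

\begin{proposition}\label{prop:transducer}
As graphs labelled by words, $(B_N,\lambda)\approx R$.
\end{proposition}

\begin{proof}
On each edge with label $j_1\cdots j_n$, $n\geq1$, insert $n$ new vertices, so that it becomes a path with labels $\emptyset,j_1,\dots,j_n$. All edges leaving old vertices now have empty label, so the old vertices span no cycle. Contract them. We obtain a strongly connected graph $E\approx(B_N,\lambda)$ labelled by letters. We check the hypothesis of Lemma \ref{lem:conjugacy}.

An infinite path of $E$ amounts to an infinite path $x$ of $B_N$ together with a marked letter in the label of its first edge. Its label is the tail of $\varphi(x)$ beginning at that letter.

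{\bf Claim 1:} Two infinite paths of $E$ with the same origin and the same label are equal.

They come from paths $ux$ and $ux'$ of $B_N$ with the same first edge and the same mark, and $\varphi_u(x)=\varphi_u(x')$. Hence $x=x'$.

{\bf Claim 2:} Two infinite paths of $E$ with the same label $y$ have the same $n$-th edge for all large $n$.

They come from $x,x'\in\fC$ with $\varphi(x)=\mu y$ and $\varphi(x')=\mu'y$, where $\mu,\mu'$ are the words preceding the marks. Conjugating the replacement of $\mu$ by $\mu'$ with $\varphi^{-1}$ gives a prefix replacement near $x$. So $x=rz_0$ and $x'=r'z_0$ for some words $r,r'$, and there is a map $\psi$ with
$$\varphi(rz)=\mu\psi(z),\qquad\varphi(r'z)=\mu'\psi(z)\qquad\text{for all }z\in\fC.$$
After lengthening $r$ and $r'$ along $z_0$, we may assume that they end with the same $N$ letters. We have $\ov r=\mu c$ and $\ov{r'}=\mu'c$, where $c$ is the longest common prefix of $\psi(\fC)$. By \eqref{eq:path}, the two paths of $B_N$ reach the same vertex after producing the same initial segment $c$ of $y$. From there on they coincide, which proves the claim.

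Consider two bi-infinite paths of $E$ with the same label. Some pair of vertices $(p,p')$ is occupied by them at infinitely many negative times. Between two such times we find closed paths at $p$ and $p'$ with the same label. Claim 2, applied to their infinite repetitions, gives $p=p'$. By Claim 1 the two bi-infinite paths agree from arbitrarily early times on. So the labelling is injective.

Finally, $\varphi$ is onto and the words $\ov u$ with $|u|=N$ have bounded length. Hence every word labels a path of $E$. By compactness the labelling is onto $\{0,1\}^\Z$.
\end{proof}

\section{Classification of fraction groups by moves}

We first check that moves do not change the group. We then attach two systems to a homeomorphism and use them to prove Theorem \ref{th:A}.

\subsection{Isomorphisms induced by moves}

\begin{proposition}\label{prop:moves}
If a system $S$ is related to a triple by moves and their inverses, then $G_S$ is isomorphic to the fraction group of that triple.
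\end{proposition}

\begin{proof}
We show by induction along the sequence that the group is unchanged and that the groupoid of the graph remains isomorphic to $\cG_R$.

{\bf Completion.} The morphisms $f_p$ induce a $V_E$-equivariant morphism $K_S\to K_{S'}$ that is bijective on stalks. It is therefore injective. Every element of $K_{S'}$ has a preimage near each point, and compactness gives a global preimage.

{\bf Twist.} An element $kv\in G_S$ is described by a finite table with rows $(\nu,g,\mu)$, meaning that $v$ replaces $\mu$ by $\nu$ and that $k=[g,\nu]$ on $X_\nu$. Rows with $X_\nu=\emptyset$ are ignored. A row may be expanded into the rows $(\nu e,\al_e(g),\mu e)$, where $o(e)=t(\mu)$. By compactness, two tables describe the same element exactly when they have a common expansion. Products are computed by $(\xi,g',\nu)(\nu,g,\mu)=(\xi,g'g,\mu)$.

The bijection
$$(\nu,g,\mu)\mapsto(\nu,h_\nu gh_\mu^{-1},\mu)$$
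respects products. It turns expansions in $S$ into expansions in the twisted system, because $h_{\nu e}\al_e(g)h_{\mu e}^{-1}=\al'_e(h_\nu gh_\mu^{-1})$. So it defines an isomorphism.

{\bf Contraction.} Let $S'$ on $E'$ be obtained from $S$ on $E$ by contracting $p$, and put $Y:=X_E\setminus X_p$. Since $p$ has no loop, a path in $Y$ decomposes uniquely into edges of $E'$. This identifies $X_{E'}$ with $Y$ and $\cG_{E'}$ with the restriction $\cG_E|_Y$. The stalks agree by cofinality, so $G_{S'}=(G_S)_Y$. It remains to find a transformation from $X_E$ to $Y$.

By the induction hypothesis one of $\cG_E,\cG_{E'}$ is isomorphic to $\cG_R$. In both cases $Y$ is nonempty and, using (V2) in the first case, $\cG_E|_Y\simeq\cG_R$. The space $X_E$ is the disjoint union of $Y$ and of the nonempty sets $X_e$ with $o(e)=p$. Deleting $e$ is a transformation from $X_e$ onto a clopen subset of $Y$. Partition $Y$ into as many nonempty clopen sets as there are pieces. By (V2) each piece can be mapped onto the corresponding set by a transformation.
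\end{proof}

\subsection{Finitely generated subsystems}
A \emph{core} of a system is a family $L$ of finitely generated subgroups $L_p\subset\Ga_p$ with two properties:
\begin{itemize}
\item $\al_e(L_{o(e)})\subset L_{t(e)}$ for every edge $e$;
\item for each $g\in\Ga_p$ we have $\al_\ga(g)\in L_{t(\ga)}$ for all but finitely many paths $\ga$ starting at $p$.
\end{itemize}
A core is itself a system. We write $S\approx_{\rm f}S'$ if $S\approx S'$ through systems whose groups are all finitely generated.

\begin{lemma}\label{lem:core}
The following assertions hold.
\begin{enumerate}
\item A core can be enlarged to a core containing any given finite set of elements of the vertex groups.
\item If $L,L'$ are cores of the same system, then $L\approx_{\rm f}L'$.
\item Let $S,S'$ be systems of finitely generated groups on the same graph, and let $f_p:\Ga_p\to\Ga'_p$ be surjections intertwining the edge morphisms. Assume that for some $m$ we have $\al_\ga(\ker f_{o(\ga)})=1$ whenever $|\ga|=m$. Then $S\approx_{\rm f}S'$.
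\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1). Adjoin $\al_\ga(g)$ for each given element $g$ and each path $\ga$ starting at its vertex. Only finitely many of these elements are new.

For the other assertions we use the following observation. Suppose that two systems on the same graph satisfy
\begin{equation}\label{eq:lag}
\al_e=\sigma_e\circ f_{o(e)},\qquad\al'_e=f_{t(e)}\circ\sigma_e
\end{equation}
for some morphisms $f_p:\Ga_p\to\Ga'_p$ and $\sigma_e:\Ga'_{o(e)}\to\Ga_{t(e)}$. Then they are the two contractions of the bipartite system whose edges carry the $f_p$ and the $\sigma_e$.

Proof of (2). By (1) we may assume $L\subset L'$. Let $L^j_p$ be generated by $L_p$ and by the groups $\al_\ga(L'_{o(\ga)})$, where $\ga$ has length $j$ and ends at $p$. Then $L^0=L'$, and $L^j=L$ for large $j$ since $L'$ is finitely generated. We have $L^{j+1}\subset L^j$ and $\al_e(L^j_{o(e)})\subset L^{j+1}_{t(e)}$. So \eqref{eq:lag} applies to each inclusion $L^{j+1}\to L^j$.

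Proof of (3). Let $N^j_p$ be the normal subgroup of elements of $\ker f_p$ killed by $\al_\ga$ for all paths $\ga$ of length $j$ starting at $p$. Then $N_p^0=1$ and $N_p^m=\ker f_p$. We have $N^j_p\subset N^{j+1}_p$ and $\al_e(N^{j+1}_{o(e)})\subset N^j_{t(e)}$. So \eqref{eq:lag} applies to the quotient maps $\Ga_p/N_p^j\to\Ga_p/N_p^{j+1}$.
\end{proof}

\subsection{Two systems attached to a homeomorphism}
Fix a triple $S=(\Ga,\al_0,\al_1)$, a homeomorphism $\varphi$ normalising $V$, and an admissible $N$. We define two systems on $B_N$.
\begin{itemize}
\item The system $S_\varphi$ has the group $\Ga$ at each vertex and the morphism $\al_{\lambda(w)}$ on the edge $w$.
\item The system $S^\varphi$ has the group $K_{\varphi(u\fC)}$ at the vertex $u$. Its morphism $\rho_w$ restricts a section to $\varphi(w\fC)$ and then transports it onto $\varphi(w^+\fC)$ along $\ov wy\mapsto\ov{w^+}y$.
\end{itemize}
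For $g\in\Ga$, let $f_u(g)\in K_{\varphi(u\fC)}$ be the section equal to $[g,\ov u]$ on $\varphi(u\fC)$.

\begin{lemma}\label{lem:two}
We have $S\approx S_\varphi$ through systems whose groups all equal $\Ga$, and $f:S_\varphi\to S^\varphi$ is a completion. If $S$ is reduced and $\Ga$ is finitely generated, then $f(S_\varphi)$ is a core of $S^\varphi$ and $S\approx_{\rm f}f(S_\varphi)$.
\end{lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop:transducer} by replacing each word $u$ with $\al_u$.

On $\varphi(w\fC)$ we have $[g,\ov{w^-}]=[\al_{\lambda(w)}(g),\ov w]$. Hence $\rho_wf_{w^-}=f_{w^+}\al_{\lambda(w)}$. Let $x\in\fC$ and let $r$ run through its prefixes of length at least $N$. Transport identifies the direct system of $S^\varphi$ along $x$ with the groups $K_{\varphi(r\fC)}$ and their restriction maps. Evaluation at $\varphi(x)$ identifies the limit with $\Ga_{\varphi(x)}$.

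By \eqref{eq:path}, the direct system of $S_\varphi$ along $x$ is the part of the one defining $\Ga_{\varphi(x)}$ that is indexed by the prefixes $\ov r$. These are cofinal, so its limit is also $\Ga_{\varphi(x)}$, and $f$ induces the identity. Thus $f$ is a completion.

Now assume that $S$ is reduced and $\Ga$ is finitely generated. Let $k\in K_{\varphi(u\fC)}$. For every sufficiently long path $r$ from $u$ to some $u'$, the section $k$ has the form $[g,\ov r]$ on $\varphi(r\fC)$. Then $\rho_r(k)=f_{u'}(g)$. So $f(S_\varphi)$ is a core.

Since $\varphi(u\fC)$ is clopen, it contains $\ov r\fC$ for every sufficiently long path $r$ from $u$. Take such an $r$ and let $g\in\ker f_u$. Then $[\al_{\lambda(r)}(g),\ov r]$ is trivial on all of $\ov r\fC$. By compactness, $\al_{\lambda(r)}(g)$ is killed by $\al_c$ for all words $c$ of some fixed length. As $S$ is reduced, $\al_{\lambda(r)}(g)=1$. Lemma \ref{lem:core}(3) gives $S_\varphi\approx_{\rm f}f(S_\varphi)$.
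\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Write $S$ and $\ti S$ for the two triples. Sufficiency is Proposition \ref{prop:moves}. Conversely, assume $G\simeq\ti G$. By Proposition \ref{prop:spatial} there is an isomorphism $\theta$ that is spatial over some $\varphi$. Choose $N$ admissible for $\varphi$. It is also admissible for the identity.

We compare the systems $S^{\id}$ and $\ti S^\varphi$ on $B_N$, whose morphisms we denote by $\rho_w$ and $\ti\rho_w$. The map $\theta$ restricts to isomorphisms $K_{u\fC}\to\ti K_{\varphi(u\fC)}$ between their vertex groups. It satisfies $\theta(k|_U)=\theta(k)|_{\varphi U}$ for all clopen $U$.

Given an edge $w$, choose $v\in V$ extending $wx\mapsto w^+x$. Then $\rho_w(k)=v(k|_{w\fC})v^{-1}$. Write $\theta(v)=c\cdot\varphi v\varphi^{-1}$ with $c\in\ti K$. On $\varphi(w\fC)$ the element $\varphi v\varphi^{-1}$ replaces $\ov w$ by $\ov{w^+}$. Therefore
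\begin{equation}\label{eq:main}
\theta\circ\rho_w=\ad(h_w)\circ\ti\rho_w\circ\theta,\qquad\text{where }h_w:=c|_{\varphi(w^+\fC)}.
\end{equation}
So $S^{\id}$ is isomorphic to a twist of $\ti S^\varphi$. Together with Lemma \ref{lem:two} this proves (1).

Under the hypotheses of (2), Lemmas \ref{lem:core} and \ref{lem:two} provide a core $L$ of $\ti S^\varphi$ that contains all the $h_w$ and satisfies $\ti S\approx_{\rm f}L$. Let $L'$ be the twist of $L$ by the $h_w$. All the elements $h_\ga$ lie in $L$, so \eqref{eq:twist} shows that $L'$ is a core of the twist of $\ti S^\varphi$. By \eqref{eq:main} it is isomorphic to a core of $S^{\id}$. The same two lemmas give $S\approx_{\rm f}L'$.
\end{proof}

\subsection{Invariants}
Let $c$ be a closed path of positive length that is not a proper power. Then $\al_c$ induces an automorphism of the stalk $\Ga_{c^\infty}$. Up to isomorphism, this group with its automorphism depends only on $c$ up to rotation. The \emph{periodic data} of a system is the family, indexed by rotation classes, of these groups with the outer classes of these automorphisms.

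\begin{corollary}\label{cor:periodic}
The fraction group determines the periodic data of a triple up to reindexing and isomorphism. In particular, for automorphisms $\al$ and $\ti\al$ we have $G(\Ga,\al,\varepsilon)\simeq G(\ti\Ga,\ti\al,\varepsilon)$ if and only if $\ti\al=\ad(h)\circ\beta\al\beta^{-1}$ for some isomorphism $\beta:\Ga\to\ti\Ga$ and some $h\in\ti\Ga$.
\end{corollary}

\begin{proof}
A contraction induces a bijection on rotation classes, and contractions and completions both preserve the groups and their automorphisms. For a twist, \eqref{eq:twist} shows that the maps $\ad(h_{c^n})$ identify the two stalks. It also shows that the two automorphisms then differ by conjugation by $[h_c,o(c)]$. The first assertion follows from Theorem \ref{th:A}.

For $(\Ga,\al,\varepsilon)$ the loop $0$ contributes $\Ga$ with the class of $\al$, and every other $c$ contributes the trivial group. This gives necessity in the second assertion. Sufficiency is a twist.
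\end{proof}

\begin{corollary}\label{cor:det}
Let $\Phi$ be a functor from finitely generated groups to finite-dimensional vector spaces that sends inner automorphisms to identities. Among reduced triples with finitely generated group,
$$\det(1-\Phi(\al_0)-\Phi(\al_1))$$
depends only on the isomorphism class of the fraction group. In particular, $G(\Z,m,n)\simeq G(\Z,m',n')$ if and only if $\{m,n\}=\{m',n'\}$, where integers act by multiplication.
\end{corollary}

\begin{proof}
For a system of finitely generated groups let $A:=\sum_e\Phi(\al_e)$, acting on $\bigoplus_p\Phi(\Ga_p)$. Twists do not change $A$. Contractions do not change $\det(1-A)$, by the computation in Lemma \ref{lem:easy}. Apply Theorem \ref{th:A}(2).

For $\Ga=\Z$, the functor $H_1(-;\Q)$ and its tensor square recover $m+n$ and $m^2+n^2$. The only non-reduced triple is $(\Z,0,0)$, and it is distinguished by its trivial periodic data. Conversely, exchanging the two loops is an isomorphism of systems.
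\end{proof}

\section{Classification for two automorphisms}

In this section we prove Theorem \ref{th:B}, whose notation we keep.

\subsection{From isomorphisms to matrices}
Call a vertex of a graph labelled by $H$ \emph{spanning} if the labels of the closed paths at that vertex generate the group $H$. Call it \emph{filling} if every element of $H$ is such a label.

\begin{lemma}\label{lem:weights}
Let $E\approx E'$ be strongly connected graphs labelled by $H$. If some vertex of $E$ is spanning (respectively filling), then so is every vertex of $E'$.
\end{lemma}

\begin{proof}
We may assume $H\neq1$. In any graph, suppose that there are paths from $p$ to $q$ and from $q$ to $p$, with labels $g$ and $d$. If $c$ labels a closed path at $q$, then $dcg$ and $dg$ label closed paths at $p$, and $(dg)^{-1}dcg=g^{-1}cg$. So both properties pass from $q$ to $p$.

A contraction does not change the labels of closed paths at the surviving vertices. If the deleted vertex has one of the properties, then it lies on a closed path through another vertex, which has the property too. So the existence of a spanning or filling vertex is invariant under $\approx$.
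\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(1)]
Assume that a pullback as in the statement exists. A graph labelled by $H$ lifts to a system with all groups equal to $\Ga$, by choosing representatives in $\Aut(\Ga)$. Two lifts differ by a twist, and a contraction of a lift is a lift of the contraction. Proposition \ref{prop:moves} therefore gives $G\simeq\ti G$.

Conversely, let $\theta:G\to\ti G$ be spatial over $\varphi$. Identify every stalk with $\Ga$ by $g\mapsto[g,\emptyset]$. Then $K$ is the group of locally constant maps $\fC\to\Ga$, and the arrow $[\nu,\mu;x]$ acts by $\al_\nu^{-1}\al_\mu$. We do the same for $\ti K$.

The kernel of evaluation at $x$ is the union of the $K_U$ with $x\notin U$. Hence there are isomorphisms $\kappa_x:\Ga\to\ti\Ga$ with
$$\theta(k)(\varphi(x))=\kappa_x(k(x))\quad\text{for all }k\in K.$$
Taking $k$ constant shows that $x\mapsto\kappa_x(g)$ is locally constant for each $g$. Since $\Ga$ is finitely generated, $x\mapsto\kappa_x$ is locally constant. Choose an admissible $N$ so large that it takes a constant value $\kappa_u$ on each cylinder $u\fC$ with $|u|=N$.

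Let $w=iw^+$ be an edge of $B_N$. The replacement of $w$ by $w^+$ acts on stalks by $\al_i$. Its conjugate by $\varphi$ acts by $\ti\al_{\ov{w^+}}^{-1}\,\ti\al_{\lambda(w)}\,\ti\al_{\ov{w^-}}$. Put $\beta_u:=\ti\al_{\ov u}\circ\kappa_u$. Evaluating \eqref{eq:main} at a point of $\varphi(w^+\fC)$ shows that $\beta_{w^+}\al_i$ and $\ti\al_{\lambda(w)}\beta_{w^-}$ agree up to an inner automorphism.

Fix a vertex $u_0$ and let $(b_0,b_1)$ be the pullback along $\beta:=\beta_{u_0}$. Let $d_u\in\Out(\Ga)$ be the class of $\beta^{-1}\beta_u$. Then $d_{u_0}=1$ and
\begin{equation}\label{eq:cohomologous}
d_{w^+}\,a_i=b_{\lambda(w)}\,d_{w^-}\quad\text{for every edge }w=iw^+.
\end{equation}
Let $A$ and $B$ be the graph $B_N$ with $w$ labelled by $a_i$ and by $b_{\lambda(w)}$, respectively. By \eqref{eq:block} we have $A\approx a_0+a_1$ over $H$. By Proposition \ref{prop:transducer} we have $B\approx b_0+b_1$ over $H':=\langle b_0,b_1\rangle$.

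By Lemma \ref{lem:weights}, the labels of the closed paths at $u_0$ generate $H$ in $A$ and $H'$ in $B$. These labels coincide by \eqref{eq:cohomologous}, so $H=H'$. Following paths from $u_0$, the same equation shows that each $d_u$ lies in $H$. If $D$ is the diagonal matrix of the $d_u$, then $B=DAD^{-1}\approx A$ by \eqref{eq:sse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(3)]
Sufficiency follows from Proposition \ref{prop:moves}. Assume $G\simeq\ti G$ and take a pullback as in (1). By Lemma \ref{lem:easy} we have $1-a_0-a_1\sim1-b_0-b_1$. Map to the commutative ring $\Z[H/[H,H]]$ and take determinants. We obtain $a_0+a_1=b_0+b_1$ in that ring. After possibly exchanging indices, $b_i\in a_i[H,H]$ for $i=0,1$.

Suppose that $H$ has class at most two. Then $[H,H]$ is generated by the central element $c:=[a_0,a_1]$. Conjugation by $a_i$ fixes $a_i$ and multiplies $a_{1-i}$ by $c^{\pm1}$. So $(b_0,b_1)$ is conjugate to $(a_0,a_1)$.

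Otherwise $H$ is free of rank two, and both pairs are bases. The automorphism $a_i\mapsto b_i$ is trivial on the abelianisation, so it is inner by Nielsen's theorem \cite{Nie17}.

A conjugate of a pullback is a pullback. Thus in both cases $(a_0,a_1)$ is a pullback, which is the required conclusion.
\end{proof}

\subsection{From elementary equivalence to contractions}
The remaining part of Theorem \ref{th:B} rests on the following result. For finite $H$ it is a case of the theorem of Boyle and Sullivan \cite{BS05}.

\begin{theorem}\label{th:franks}
Let $H$ be a group that is generated as a monoid by each of the pairs $(a_0,a_1)$ and $(b_0,b_1)$. If $1-a_0-a_1\sim1-b_0-b_1$, then $a_0+a_1\approx b_0+b_1$.
\end{theorem}

We fix such a group $H$. It is convenient to work with $M=A-I$, so we write $M\asymp M'$ if $I+M$ and $I+M'$ are nonnegative and $I+M\approx I+M'$. The plan is to find matrices on which every nonnegative row or column addition preserves the $\asymp$-class, and then to encode arbitrary matrices over $\Z H$ by matrices of that kind. We begin with the row and column cuts of \cite{Fra84,BS05}.

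\begin{lemma}\label{lem:cut}
Assume $I+M\geq0$, $p\neq q$, and let $h\in H$ satisfy $h\leq M_{pq}$. Adding $h\cdot(\text{row }q)$ to row $p$ preserves the $\asymp$-class of $M$. So does adding $(\text{column }p)\cdot h$ to column $q$.
\end{lemma}

\begin{proof}
Let $T$ have the single nonzero entry $h$ in position $(p,q)$, and write $I+M=A_0+T$. Then $A_0\geq0$ and $T^2=0$, so
$$I+(I+T)M=(I+T)A_0,\qquad I+M(I+T)=A_0(I+T).$$
These two matrices are equivalent by \eqref{eq:sse}. By \eqref{eq:schur}, the matrix $\left(\begin{smallmatrix}0&I\\A_0&T\end{smallmatrix}\right)$ contracts both to $A_0+T$ and to $(I+T)A_0$.
\end{proof}

Call $z\in\Z_+H$ \emph{generating} if its support generates $H$ as a monoid.

\begin{lemma}\label{lem:add}
Assume $I+M\geq0$. Let $q,r$ be indices different from $p$ whose rows are nonnegative. Assume that $M_{rr}$ is generating, that $M_{pr}\neq0$, and that $q=r$ or $M_{rq}\neq0$. Then for every $z\in\Z_+H$, adding $z\cdot(\text{row }q)$ to row $p$ preserves the $\asymp$-class of $M$.
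\end{lemma}

\begin{proof}
Write $M_j$ for row $j$, and $M'+y$ for the result of adding a row $y$ to row $p$ of $M'$. Call a row $y\geq0$ \emph{addable} if $M'+y\asymp M'$ for every $M'$ obtained from $M$ by increasing row $p$. Sums of addable rows are addable.

Suppose that $y$ is addable, $j\in\{q,r\}$, and $h\in H$ satisfies $h\leq y_j$. Then $hM_j$ is addable, because
$$M'\asymp M'+y\asymp M'+y+hM_j\asymp M'+hM_j.$$
Here the middle step is Lemma \ref{lem:cut}.

Choose $g\in H$ with $g\leq M_{pr}$. The row $gM_r$ is addable by Lemma \ref{lem:cut}. By the previous paragraph, if $hM_r$ is addable, then so is $hsM_r$ for every $s$ in the support of $M_{rr}$. As $M_{rr}$ is generating, $hM_r$ is addable for all $h\in H$. If $M_{rq}\neq0$, one more application shows that $hM_q$ is addable for all $h\in H$.
\end{proof}

Call a matrix $M\geq0$ \emph{rich} if all its off-diagonal entries are nonzero and at least two of its diagonal entries are generating. Any matrix larger than a rich one is rich.

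\begin{lemma}\label{lem:rich}
Let $M$ be rich and let $P$ be an elementary matrix over $\Z_+H$. Then $PM$ and $MP$ are rich, and $PM\asymp M\asymp MP$.
\end{lemma}

\begin{proof}
If $P$ modifies row $p$, then apply Lemma \ref{lem:add} with some $r\neq p$ for which $M_{rr}$ is generating. For columns, use the involution that transposes matrices and inverts group elements. It preserves $\asymp$ and richness.
\end{proof}

{\bf Bordered matrices.}
Let $M$ be any square matrix over $\Z H$ of size at least two. For a column $x\geq0$ and a row $y\geq0$ put
\begin{equation}\label{eq:border}
M[x,y]:=\begin{pmatrix}1&y\\x&M+xy\end{pmatrix}=\begin{pmatrix}1&0\\x&I\end{pmatrix}\begin{pmatrix}1&0\\0&M\end{pmatrix}\begin{pmatrix}1&y\\0&I\end{pmatrix}.
\end{equation}
This matrix is rich if $y=(1,\dots,1)$ and $x$ is large enough.

\begin{lemma}\label{lem:border}
For a fixed $M$, the rich matrices $M[x,y]$ lie in a single $\asymp$-class $\langle M\rangle$. If $-M\sim-M'$, then $\langle M\rangle=\langle M'\rangle$.
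\end{lemma}

\begin{proof}
Increasing $x$ amounts to adding multiples of the first row to the other rows, and increasing $y$ does the same for columns. By Lemma \ref{lem:rich}, two rich matrices $M[x,y]$ and $M[x',y']$ are both equivalent to $M[x+x',y+y']$.

Let $P$ be an elementary matrix over $\Z_+H$. Then
$$(1\oplus P)\,M[x,y]=(PM)[Px,y],\qquad M[x,y]\,(1\oplus P)=(MP)[x,yP].$$
Lemma \ref{lem:rich} gives $\langle PM\rangle=\langle M\rangle=\langle MP\rangle$. This holds for every $M$, so it extends to the group generated by these $P$. That group contains all elementary matrices over $\Z H$.

It remains to prove $\langle M\oplus(-1)\rangle=\langle M\rangle$. Let $M[x,y]$ be rich and put $C:=M+xy$. We have
$$M[x,y]\asymp\begin{pmatrix}C&x\\y&1\end{pmatrix}\asymp\begin{pmatrix}-1&0&1\\0&C&x\\1&y&0\end{pmatrix}\asymp\begin{pmatrix}0&0&1\\x&C&x\\1&y&0\end{pmatrix}\asymp\begin{pmatrix}1&y&1\\x&C&x\\1&y&0\end{pmatrix}.$$
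The first step reorders the vertices. The second is the inverse of the contraction of the first vertex. The third adds the last column to the first, and the fourth adds the last row to the first. Both are allowed by Lemma \ref{lem:cut}. The final matrix is rich, and it equals $(M\oplus(-1))\left[\binom x1,(y\ \ 1)\right]$.
\end{proof}

\begin{lemma}\label{lem:normal}
There is a rich matrix of the form $M[x,y]$ with $a_0+a_1\approx I+M[x,y]$.
\end{lemma}

\begin{proof}
Call a row of a square matrix \emph{full} if it is nonnegative, all its entries are nonzero, and its diagonal entry is generating. We first produce one full row, then make all rows full, and finally create the corner entry.

{\bf One full row.}
Since $a_1^{-2}$ is the label of a word, there is a word $z$ of length $n\geq2$ that begins and ends with $1$ and satisfies $a_z=1$. For a word $u=i_1\cdots i_m$ put $\hat u:=zi_1zi_2\cdots i_mz$. This word begins and ends with $1$, does not contain $0^n$, and satisfies $a_{\hat u}=a_u$.

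Label each edge of $B_n$ by $a_j$, where $j$ is its last letter. By \eqref{eq:block} this graph is equivalent to $a_0+a_1$. Let $p$ be the vertex $0^n$. The word $0^n\hat u0^n$ is a first-return path at $p$ with label $a_0^na_u$. We may append further copies of $z$ to $\hat u$. So every element of $H$ labels infinitely many first-return paths at $p$.

The row operation of Lemma \ref{lem:cut} replaces an edge from $q\neq p$ to $p$ by all paths of length two that end with it. Given $L\geq1$, repeated use of this operation replaces the edges ending at $p$ by the following paths of $B_n$:
\begin{itemize}
\item the first-return paths at $p$ of length at most $L$;
\item the paths of length $L$ that end at $p$ and do not visit $p$ earlier.
\end{itemize}
All other edges are unchanged. Let $A$ be the resulting matrix. For large $L$ we have $A_{pp}\geq1+a_0+a_1$. For each $q\neq p$ the word $q1^{L-n}0^n$ is a path of the second kind, so $A_{pq}\neq0$. Thus row $p$ of $A-I$ is full.

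{\bf All rows full.}
Suppose that row $r$ is full and that there is an edge from $r$ to $q\neq r$. By Lemma \ref{lem:add} we may add any nonnegative left multiple of row $r$ to row $q$. This can make row $q$ larger than any prescribed row, and in particular full.

Every other vertex can be reached from $p$ along edges that do not end at $p$, and our additions remove no edge. By induction we reach a matrix $M_0$ all of whose rows are full. Increasing each row once more, we obtain $A'\approx a_0+a_1$ such that every entry of $A'-I-M_0$ is at least $2$.

{\bf The corner.}
Let $x$ be the column with all entries equal to $2$ and let $\delta:=(1,0,\dots,0)$. Put $C:=A'-x\delta\geq I+M_0$ and $y:=\delta C$. By \eqref{eq:sse},
$$A'=\begin{pmatrix}x&C\end{pmatrix}\begin{pmatrix}\delta\\I\end{pmatrix}\approx\begin{pmatrix}\delta\\I\end{pmatrix}\begin{pmatrix}x&C\end{pmatrix}=I+\begin{pmatrix}1&y\\x&C-I\end{pmatrix}.$$
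The last matrix is rich, and it equals $M[x,y]$ for $M:=C-I-xy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:franks}]
Lemma \ref{lem:normal} gives rich matrices with
$$a_0+a_1\approx I+M[x,y],\qquad b_0+b_1\approx I+M'[x',y'].$$
By Lemma \ref{lem:easy}, equation \eqref{eq:border} and the hypothesis,
$$(-1)\oplus(-M)\sim1-a_0-a_1\sim1-b_0-b_1\sim(-1)\oplus(-M').$$
Adjoin one more summand $(-1)$ in front of both ends. The matrix $-I_2$ is a product of elementary matrices, so $I_2\oplus(-M)\sim I_2\oplus(-M')$. After reordering we obtain $-M\sim-M'$. Lemma \ref{lem:border} gives $M[x,y]\asymp M'[x',y']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}(2)]
If $G\simeq\ti G$, take a pullback as in (1). The vertex of $a_0+a_1$ is filling, so $b_0,b_1$ generate $H$ as a monoid by Lemma \ref{lem:weights}. Lemma \ref{lem:easy} gives $1-a_0-a_1\sim1-b_0-b_1$. The converse follows from Theorem \ref{th:franks} and (1).
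\end{proof}

\section{Exotic isomorphisms}

We now construct isomorphisms that do not come from conjugating the pair of automorphisms. Recall that $K_1$ of a ring is its stable general linear group modulo the subgroup generated by the elementary matrices. For a finite group $H$, let $SK_1(\Z H)$ be the kernel of $K_1(\Z H)\to K_1(\Q H)$. We use two known facts.
\begin{enumerate}
\item[(K1)] The group $SK_1(\Z H)$ is generated by the images of the groups $SK_1(\Z L)$, where $L$ runs over the hyperelementary subgroups of $H$. These are the subgroups having a cyclic normal subgroup of prime power index. See \cite{Lam68} and \cite[Chapter 11]{Oli88}.
\item[(K2)] We have $SK_1(\Z L)=0$ if $L$ is a finite cyclic group or a finite elementary abelian $2$-group. See \cite[Chapter 14]{Oli88}.
\end{enumerate}
Identity \eqref{eq:inert} below is of the kind that characterises the inert extensions studied by Epperlein, who derives equivariant flow equivalences for cyclic groups \cite{Epp23}.

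\begin{proof}[Proof of Theorem \ref{th:C}]
Since $\Ga$ is abelian, $\Out(\Ga)=\Aut(\Ga)$. For either ordering of the pair $\{\tau,s_j\tau\}$ we have $\al_1\al_0^{-1}=s_j$. The fixed subgroup of $s_j$ has rank $\ell-j$, so the pairs are not conjugate.

Let $P$ be the group of sign changes in an even number of coordinates, and put $H:=P\rtimes\langle\tau\rangle$. As a module over $\F_2[T]$, with $T$ acting as conjugation by $\tau$, we have
$$P\simeq\F_2[T]/(1+T+\dots+T^{\ell-1}).$$
The element $s_j$ corresponds to $(T^j-1)/(T-1)$, which is a unit because $j$ is prime to $\ell$. Hence the elements $\tau^ms_j\tau^{-m}$ with $0\leq m\leq\ell-2$ form a basis of $P$. In particular each pair generates the finite group $H$, and thus generates it as a monoid.

{\bf Claim:} $SK_1(\Z H)=0$.

An element of $H\setminus P$ commutes with no nontrivial element of $P$, since $\ell$ is an odd prime. It therefore has order $\ell$. Let $L$ be hyperelementary with cyclic normal subgroup $C$ of prime power index, and suppose that $2\ell$ divides $|L|$. Then $C\neq1$, so $C$ has order $2$ or $\ell$. In the first case $C$ is a subgroup of $P$ that is central in $L$. In the second case $C$ commutes with the nontrivial normal subgroup $L\cap P$. Both are impossible. So $L\subset P$ or $|L|=\ell$, and the claim follows from (K1) and (K2).

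Let $j,j'$ be two of the given indices, and put $X:=(1+s_j)\tau$ and $X':=(1+s_{j'})\tau$. By Theorem \ref{th:B}(2) it suffices to prove $1-X\sim1-X'$. Let $\Sigma\in\Z H$ be the sum of the elements of $P$, which is central. The basis property gives
\begin{equation}\label{eq:inert}
X^{\ell-1}=\prod_{m=0}^{\ell-2}(1+\tau^ms_j\tau^{-m})\cdot\tau^{\ell-1}=\Sigma\,\tau^{\ell-1},
\end{equation}
and likewise for $X'$. Hence $X^{\ell-1}(X-X')=0$. It follows that
$$u:=1+(1+X+\dots+X^{\ell-2})(X-X')\in\Z H$$
satisfies $(1-X)u=1-X'$.

The central idempotent $\pi:=\Sigma/|P|$ splits $\Q H$ into two factors. In $\pi\Q H$, both $1-X$ and $1-X'$ equal $1-2\tau$, which is invertible because it divides $1-2^\ell$. In $(1-\pi)\Q H$, both $X$ and $X'$ are nilpotent by \eqref{eq:inert}. Thus $u=(1-X)^{-1}(1-X')$ is invertible in $\Q H$. Exchanging $X$ and $X'$ shows that $u^{-1}\in\Z H$.

In the first factor $u$ equals $1$, and in the second it is a product of two unipotent elements. A unipotent matrix over a division ring is conjugate to a unitriangular one. So unipotent elements of a semisimple ring have trivial class in $K_1$, and the class of $u$ lies in $SK_1(\Z H)=0$. Therefore $u\oplus I$ is a product of elementary matrices for some identity matrix $I$, and $1-X\sim1-X'$.
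\end{proof}

\begin{remark}\label{rem:infinite}
Further isomorphisms appear when $\Ga$ is not finitely generated. Identify $\fC$ with $\F_2[[T]]$ inside the local field $\mathbf K:=\F_2((T))$. Let $\Ga$ be the countable group of locally constant, compactly supported maps $\mathbf K\to\Z$, and put
$$\al_i(g)(y):=g(i+Ty),\qquad i=0,1.$$
Then $K$ is the group of locally constant, compactly supported maps $\fC\times\mathbf K\to\Z$.

A prefix replacement is the restriction of a unique affine map $\psi$ of $\mathbf K$, and it transports sections along $(x,y)\mapsto(\psi(x),\psi(y))$. In the coordinates $(x,y-x)$, the second coordinate is only multiplied by the slope of $\psi$. This is the action attached to the triple $(\Ga,\al_0,\al_0)$. Hence
$$G(\Ga,\al_0,\al_0)\simeq G(\Ga,\al_0,\al_1),$$
although $\al_0$ and $\al_1$ do not commute in $\Out(\Ga)=\Aut(\Ga)$. So parts (1) and (3) of Theorem \ref{th:B} fail for this group, while Theorem \ref{th:A}(1) still applies.
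\end{remark}

\end{document}
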